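# The Rushbrooke inequality and the failure of the Essam-Fisher equality at zero critical temperature

Claude

*Autonomous unpublished manuscript*

Abstract

The Rushbrooke inequality for transitions with $T_C=0$ is proved in zero ordering field, without the scaling hypothesis, for XYZ magnets with the Lee-Yang property. At every temperature the entropy, susceptibility and thermal order parameter obey $2Ts\chi\ge m^2$, and the factor 2 cannot be lowered. Hence $\alpha+2\beta+\gamma\ge1$. The equality $\alpha+2\beta+\gamma=1$, proposed earlier for all equilibrium transitions with $T_C=0$, is shown to be false. For the XY magnet at the saturation field, with dispersion $|k|^z$ in $d$ dimensions, the exponents are determined rigorously and their sum is $\max(1,d/z)$. The sum therefore takes every value from 1 upwards. On the simple cubic lattice it is $3/2$.

The Essam-Fisher equality [1] and the Rushbrooke inequality [2] compare the sum $\alpha+2\beta+\gamma$ of the heat capacity, order parameter and susceptibility exponents with the number 2. Both date from 1963 and concern $T_C>0$. Baker and Bonner [3] found that relations involving the heat capacity can fail when $T_C=0$. Udodov [4, 5] argued, by matching powers of $T$ in the thermodynamic potential, that in this case

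$$\alpha+2\beta+\gamma=1, \tag{1}$$

with the corresponding inequality in place of Rushbrooke's. He also proposed $1+(T_C/T)^n$ as a general right-hand side. Kirkpatrick and Belitz [6] obtained the inequality from a thermodynamic identity (their $\bar\alpha_T$ is $\alpha+1$). Their scaling theory predicts that it is strict when there are two different dynamical exponents.

In this paper we prove an inequality between the zero-field quantities themselves. It holds at all temperatures, has the best constant, and implies $\alpha+2\beta+\gamma\ge1$. We then determine the exponents of a family of quantum critical points. This shows that (1) fails in general and that, within our class of magnets, the possible values of the sum fill exactly the half-line $[1,\infty)$.

We begin with the usual argument. It rests on the identity

$$C_h-C_m=\frac{T}{\chi}\left(\frac{\partial m}{\partial T}\right)_h^2 \tag{2}$$

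for the heat capacities at fixed field and fixed magnetization. If $T_C=0$, the magnetization vanishes at $h=0$ for all $T>0$, and (2) gives no information there. One has to apply it at $h\neq0$ and assume that $C_h$ and $\chi$ keep their zero-field exponents. This is a scaling assumption.

Thermodynamic stability cannot replace that assumption. Consider the plaquette model [7], $H=-\sum_\square\sigma\sigma\sigma\sigma$, of Ising spins on a square with free boundaries. Reversing any row or column is a symmetry, so distinct spins are uncorrelated and $\chi=1/T$. The plaquette products are independent, so the entropy per site is $\ln(2\cosh T^{-1})-T^{-1}\tanh T^{-1}$, which is exponentially small. The fully magnetized configuration is a ground state. Thus $\gamma=1$, $\beta=0$ and $\alpha=-\infty$, and the inequality is violated. A proof must use some property of the Hamiltonian.

We consider $N$ spins $1/2$, with Pauli matrices $\sigma^1,\sigma^2,\sigma^3$ and

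$$H=-\sum_{\{x,y\}}\left(J_{xy}\sigma^1_x\sigma^1_y+J'_{xy}\sigma^2_x\sigma^2_y+J''_{xy}\sigma^3_x\sigma^3_y\right)-\sum_x\Gamma_x\sigma^3_x,\qquad J_{xy}\ge\max(|J'_{xy}|,|J''_{xy}|). \tag{3}$$

The couplings may be inhomogeneous and of any range. The class contains the Ising, XY and Heisenberg ferromagnets in a transverse field. After rotating one sublattice by $\pi$ about axis 3, it also contains the bipartite Heisenberg antiferromagnets in a field.

Write $\sigma_x=\sigma_x^1$ for the ordering component and $b=1/T$. Let $Z(h)=\operatorname{Tr}\exp[-b(H-\sum_xh_x\sigma_x)]$ and $F(h)=-T\ln Z(h)$. Let $\rho$ be the Gibbs state at $h=0$, with partition function $Z$, free energy $F$, energy $U$ and entropy $S=Ns$. The symmetry $\prod_x\sigma_x^3$ makes $Z(h)$ even. The zero-field susceptibilities are

$$\chi_{xy}=\int_0^b\langle e^{\tau H}\sigma_xe^{-\tau H}\sigma_y\rangle\,d\tau,\qquad \chi_x=\sum_y\chi_{xy},\qquad \chi=\frac1N\sum_x\chi_x. \tag{4}$$

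Since $\langle\sigma_x\rangle=0$, the order parameter needs a definition. We take the local magnetization of the states of which $\rho$ is a mixture:

$$m=\sup\frac1N\sum_x\mu_x,\qquad \mu_x^2=\sum_ap_a(\operatorname{Tr}\omega_a\sigma_x)^2. \tag{5}$$

The supremum runs over all decompositions $\rho=\sum_ap_a\omega_a$ into density matrices. For a single observable this is a known way of separating thermal from quantum fluctuations [8]. For a classical Ising magnet $m=1$. The exponents are defined by

$$s=T^{-\alpha+o(1)},\qquad m=T^{\beta+o(1)},\qquad \chi=T^{-\gamma+o(1)},\qquad T\to0, \tag{6}$$

with the thermodynamic limit taken first, along a subsequence if necessary. If $s\to0$ and the heat capacity follows a power law, its exponent is this $\alpha$. A second definition of $\beta$, through the ground-state isotherm, is treated below.

The quantity $m$ is controlled by ordinary correlation functions. For a translation-invariant magnet on a torus, put $G_{xy}=\operatorname{Tr}\rho^{1/2}\sigma_x\rho^{1/2}\sigma_y$, the correlation at imaginary time $b/2$, and $K_{xy}=\langle\sigma_x\sigma_y\rangle$. Their Fourier transforms satisfy

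$$\frac1N\sum_k\frac{G(k)^2}{K(k)}\le m^2\le G_{00}. \tag{7}$$

For the lower bound, let $|v\rangle$ be the joint eigenvectors of all $\sigma_x$, with eigenvalues $v_x$. Decompose $\rho$ into White's typical thermal states [9], $\omega_v\propto\rho^{1/2}|v\rangle\langle v|\rho^{1/2}$, with $p_v=\langle v|\rho|v\rangle$. Then $\sum_vp_vv_x\operatorname{Tr}\omega_v\sigma_y=G_{xy}$ and $\sum_vp_vv_xv_y=K_{xy}$. The Schwarz inequality at each $k$, followed by Parseval's identity, gives the bound.

For the upper bound we follow [10]. Write $p_a\omega_a=\rho^{1/2}\Pi_a\rho^{1/2}$, so that $\Pi_a\ge0$ and $\sum_a\Pi_a=1$. Let $R$ solve $\rho R+R\rho=2\rho^{1/2}\sigma_x\rho^{1/2}$. Then $p_a\operatorname{Tr}\omega_a\sigma_x=\operatorname{Re}\operatorname{Tr}\Pi_a\rho R$, whose square is at most $p_a\operatorname{Tr}\Pi_aR\rho R$. If $r_i$ are the eigenvalues of $\rho$, it follows that

$$\mu_x^2\le\operatorname{Tr}\rho R^2=\sum_{i,f}\frac{2r_ir_f}{r_i+r_f}|\langle f|\sigma_x|i\rangle|^2\le\sum_{i,f}\sqrt{r_ir_f}\,|\langle f|\sigma_x|i\rangle|^2=G_{xx}.$$

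We now derive the main inequality. The input is the Lee-Yang theorem of Suzuki and Fisher [11] (see [12] for a recent account): *for the Hamiltonian (3), $Z(h)\ne0$ whenever $\operatorname{Re}h_x>0$ for all $x$.*

We first use Newman's argument [13]. Let all $h_x>0$. The function $\lambda\mapsto Z(\lambda h)/Z$ is even, entire and of exponential type, and its zeros $\pm i\lambda_j$ are imaginary. By Hadamard's theorem it equals $\prod_j(1+\lambda^2/\lambda_j^2)$, which is at most $\exp(\lambda^2\sum_j\lambda_j^{-2})$ for real $\lambda$. The sum $\sum_j\lambda_j^{-2}$ is half the second derivative at $\lambda=0$. Hence

$$Z(h)\le Z\exp\Big(\frac b2\sum_{x,y}\chi_{xy}h_xh_y\Big), \tag{8}$$

and by continuity this holds for all $h_x\ge0$.

In the $\sigma^3$ basis, the nonzero off-diagonal elements of $-H$ are $J_{xy}\pm J'_{xy}\ge0$, and the elements of $\sigma_x$ are non-negative. So all Taylor coefficients of $Z(h)$ are non-negative. Therefore $\chi_{xy}\ge0$, and $Z(h)\le Z(|h|)$ for real fields of any signs. Using $2|h_xh_y|\le h_x^2+h_y^2$ in (8), we get

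$$F(h)\ge F-\frac12\sum_x\chi_xh_x^2 \tag{9}$$

for every real field.

Let $\omega$ be any state, with entropy $S(\omega)$. The Gibbs variational principle says that $\operatorname{Tr}\omega(H-\sum_xh_x\sigma_x)-TS(\omega)\ge F(h)$. Choose $h_x=\operatorname{Tr}\omega\sigma_x/\chi_x$, as in the duality between Gaussian bounds and entropy inequalities [14]. Then (9) gives

$$\operatorname{Tr}\omega H-TS(\omega)-F\ge\sum_x\frac{(\operatorname{Tr}\omega\sigma_x)^2}{2\chi_x}. \tag{10}$$

Apply this to each member of a decomposition of $\rho$ and average. The mean energy is $U$ and the entropies $S(\omega_a)$ are non-negative, so the left side averages to at most $U-F=TS$. Thus $\sum_x\mu_x^2/\chi_x\le2TS$, and the Schwarz inequality gives $(\sum_x\mu_x)^2\le2TS\sum_x\chi_x$. We have proved the first main result.

*For every Hamiltonian (3), every $N$ and every $T>0$,*

$$2Ts\chi\ge m^2. \tag{11}$$

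*Consequently, whenever the exponents (6) exist,*

$$\alpha+2\beta+\gamma\ge1. \tag{12}$$

The factor 2 is optimal. Take one spin with $H=-\Gamma\sigma^3$, $\Gamma>0$, and put $r=\tanh b\Gamma$. Then $\rho$ is the equal mixture of the pure states with Bloch vectors $(\pm\sqrt{1-r^2},0,r)$. As $T\to0$ we have $m^2\ge1-r^2\sim4e^{-2b\Gamma}$, $s\sim2b\Gamma e^{-2b\Gamma}$ and $\chi\to1/\Gamma$. The ratio of the two sides of (11) tends to 1.

The conclusion does not depend on the choice (5). Let $w(h)$ be the decrease of the ground-state energy per site in a uniform field $h$. The ground-state energy in the field is at least $F(h)$, and the one at $h=0$ is at most $U$. So (9) gives

$$w(h)\le Ts+\tfrac12\chi h^2. \tag{13}$$

Suppose that $w=h^{1+1/\delta+o(1)}$ with $1<\delta<\infty$. Then (13) forces $\chi\to\infty$ as $T\to0$, so $\gamma\ge0$. Choose $h=T^{\gamma\delta/(\delta-1)+\kappa}$ with $\kappa>0$. For small $T$ the last term of (13) is negligible compared with $w$, so $Ts\ge w/2$. Letting $\kappa\to0$, we obtain

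$$\alpha+2\beta_W+\gamma\ge1,\qquad \beta_W=\frac{\gamma}{\delta-1}. \tag{14}$$

Here $\beta_W$ is the value given by Widom's relation, which the temperature exponent of [6] obeys under scaling. This step is the analogue for $T_C=0$ of an argument of Griffiths [15].

Formula (10) covers $T_C>0$ as well. Consider a translation-invariant magnet with summable couplings, and a temperature $T'<T$ at which there is no latent heat. Take for $\omega$ the Gibbs state at $T'$ in a small uniform field, and remove the field after the thermodynamic limit. The spontaneous magnetization $m_0$ then obeys

$$m_0(T')^2\le2\chi(T)\int_{T'}^T[s(\theta)-s(T')]\,d\theta. \tag{15}$$

With $T'=T_C-t$, $T=T_C+t$ and the usual exponents, this is the classical bound $\max(\alpha,\alpha')+2\beta+\gamma\ge2$ (compare [15]). Both right-hand sides thus come from (10). The bound is of order $t^2$ times the heat capacity when $T_C>0$, and it is $Ts$ when $T_C=0$.

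We turn to the equality (1). Take a $d$-dimensional torus with $N=L^d$ sites, where $L$ is a power of 2. Put $a_x=(\sigma^1_x+i\sigma^2_x)/2$ and $n_x=a_x^\dagger a_x$, and let

$$H=\sum_{\{x,y\}}j(x-y)(a_x^\dagger-a_y^\dagger)(a_x-a_y)=\sum_k\varepsilon(k)a_k^\dagger a_k,\qquad \varepsilon(k)=\sum_{x\in\mathbb Z^d}j(x)(1-\cos k\cdot x). \tag{16}$$

We allow two kinds of coupling. Either $j=1$ for nearest neighbours and $j=0$ otherwise, in which case we put $z=2$. Or $j(x)=|x|^{-d-z}$ for $x\ne0$, with $0<z<2$, periodized on the torus. In both cases $\varepsilon(k)/|k|^z$ is bounded above and below on $[-\pi,\pi]^d$ by positive constants.

Up to an additive constant, (16) is of the form (3), with $J=J'=j/2$ and $J''=0$. It is the XY magnet at its saturation field, or equivalently the hard-core Bose gas at zero chemical potential. The empty state has energy 0 and $H\ge0$. Any weaker transverse field produces magnons in the ground state.

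Put $D=d/z$, $n=\langle n_x\rangle$, $u=U/N$ and $j_0=\sum_xj(x)$. Below, $c$ and $C$ are positive constants depending only on $d$ and $z$. We write $A\lesssim B$ if $A\le CB(\ln b)^C$ for small $T$ after the limit $L\to\infty$, and $A\approx B$ if this holds in both directions. We shall prove that

$$s\approx T^D,\qquad m^2\approx G_{00}\approx T^D,\qquad \chi\approx T^{-\max(1,D)}. \tag{17}$$

For nearest-neighbour couplings these powers agree with the renormalization-group theory of the dilute Bose gas and with the exact solution of the chain [16, 17]. The argument below is rigorous in every dimension and uses no scaling assumption.

We start with upper bounds. Let $X_t$ be the random walk from the origin with jump rates $j$. Its transition probabilities on $\mathbb Z^d$ and on the torus satisfy, by their Fourier representations,

$$P_t(x)\le P_t(0),\qquad c\le(1+t)^DP_t(0)\le C,\qquad P^L_t(x)\le N^{-1}+Ct^{-D}. \tag{18}$$

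At fixed particle number, $e^{-tH}$ describes independent walks that are killed when two of them meet. Consider

$$g(x,\tau)=Z^{-1}\operatorname{Tr}e^{-(b-\tau)H}a_xe^{-\tau H}a_0^\dagger,\qquad 0<\tau\le b.$$

In the Feynman-Kac expansion [18], this trace is a sum over non-intersecting world lines, with time periodic of period $b$. One line is open and has duration $\tau+rb$ for some integer $r\ge0$. The others are closed.

Drop the condition that the closed lines avoid the open one. They then sum to $Z$, and

$$g(x,\tau)\le\sum_{r\ge0}\mathbb P\big(X_{\tau+rb}=x,\ W_{\tau+rb}\big). \tag{19}$$

Here $W_t$ is the event that the open line avoids itself: $X_v\neq X_{v'}$ whenever $0<v<v'<t$ and $v'-v$ is a multiple of $b$. Self-interaction of world lines was used in a related way by Seiringer and Ueltschi [19].

It is enough to count collisions between consecutive turns. For the walk on $\mathbb Z^d$, let $Y=\int_0^{b/2}\mathbf 1\{X_v=X_{v+b}\}\,dv$. Then $\mathbb EY=\frac b2P_b(0)$. By independence of increments, collisions at both times $v$ and $v+\theta$, with $0<\theta\le b/2$, have probability

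$$\sum_yP_\theta(y)^2P_{b-\theta}(y)\le P_{b/2}(0)P_{2\theta}(0).$$

Hence $\mathbb EY^2\le bP_{b/2}(0)\int_0^{b/2}P_{2\theta}(0)\,d\theta$. For $b\ge2$, the Schwarz inequality and (18) give

$$q:=\mathbb P(Y>0)\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\begin{cases}c,&D<1,\\ c/\ln b,&D=1,\\ c\,b^{1-D},&D>1.\end{cases} \tag{20}$$

A collision on $\mathbb Z^d$ is also a collision on the torus. Disjoint time windows of length $2b$ have independent increments, so $\mathbb P(W_t)\le(1-q)^{\lfloor t/2b\rfloor}$. Since $\sigma_x=a_x+a_x^\dagger$, we find

$$\chi=2\sum_x\int_0^bg(x,\tau)\,d\tau\le2\int_0^\infty\mathbb P(W_t)\,dt\le\frac{4b}{q}\lesssim T^{-\max(1,D)}. \tag{21}$$

Next, $n=g(0,b)$ and $G_{00}=2g(0,b/2)$. In (19), keep self-avoidance on the first half of the line and use (18) on the second half. For $b/2\le\tau\le b$ this gives

$$g(0,\tau)\le\sum_{r\ge0}(1-q)^{\lfloor r/4\rfloor}\left[N^{-1}+CT^D(r+1)^{-D}\right].$$

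The term with $N^{-1}$ vanishes as $L\to\infty$. The rest is at most $CT^D$ if $D>1$, and at most $CT^D/q$ for any $D$. Therefore

$$n\lesssim T^D,\qquad m^2\le G_{00}\lesssim T^D. \tag{22}$$

We pass to the lower bounds. Let $Q=\sum_xa_x$. Bogoliubov's inequality, in its Duhamel form, reads

$$\langle[Q,Q^\dagger]\rangle^2\le\langle[Q,[H,Q^\dagger]]\rangle\int_0^b\langle e^{\tau H}Qe^{-\tau H}Q^\dagger\rangle\,d\tau .$$

Here $\langle[Q,Q^\dagger]\rangle=N(1-2n)$, and the integral equals $N\chi/2$. The operator $H-2\sum_{\{x,y\}}j(x-y)n_xn_y$ is an isotropic Heisenberg ferromagnet, so it commutes with $Q^\dagger$. Moreover,

$$[Q,[n_xn_y,Q^\dagger]]=n_x+n_y-4n_xn_y+a_x^\dagger a_y+a_y^\dagger a_x\le2(n_x+n_y).$$

The mean double commutator is thus at most $4j_0nN$, and

$$\chi\ge\frac{(1-2n)^2}{2j_0n}\gtrsim T^{-D}. \tag{23}$$

For $D>1$ no logarithms have entered (21)-(23), so $cT^{-D}\le\chi\le CT^{-D}$.

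To bound the entropy, tile the torus by cubes whose side $\ell$ is a power of 2. In each cube take a normalized product of tent functions, $\varphi\ge0$. It has $\sum_x\varphi(x)\ge c\ell^{d/2}$ and nearest-neighbour kinetic energy at most $C\ell^{-2}$. Since $\varepsilon(k)\le C[\sum_i(1-\cos k_i)]^{z/2}$, Jensen's inequality shows that its energy in (16) is at most $C\ell^{-z}$.

The states with either no particle or one particle $\varphi$ in each cube are orthonormal, and their mean energies add. Take $\ell^z$ of order $b$. Peierls' inequality gives $Z\ge(1+e^{-C})^{N/\ell^d}$. Now $s=bu+N^{-1}\ln Z$, with both terms non-negative. Together with subadditivity of entropy, this yields

$$cT^D\le s\le n\ln(e/n),\qquad u\le Ts. \tag{24}$$

With (22) we conclude that $n\approx s\approx T^D$.

It remains to bound $m$ from below. We need the identity

$$\sum_xa_x^\dagger[H,a_x]=-H, \tag{25}$$

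which can be checked on a single bond. Let $B=(a_x^\dagger-a_y^\dagger)(a_x-a_y)$. The left side of (25) becomes $a_x^\dagger Ba_x+a_y^\dagger Ba_y-(n_x+n_y)B$. This is $0$ on the empty bond and $-B$ on one-particle states. On the doubly occupied bond it is $2-4=-2$, and there $B=2$.

Let $\mathcal K$ be the set of momenta with $\varepsilon(k)\le T\ln^3b$. Using the eigenstates of $H$, define a measure on the energy transfer $\eta$:

$$\nu'=\frac1N\sum_{k\in\mathcal K}\sum_{i,f}r_i\,|\langle f|a_k|i\rangle|^2\,\delta(\eta-E_f+E_i).$$

Define $\nu''$ in the same way with $k\notin\mathcal K$. The masses $n'$ and $n''$ of these measures add up to $n$.

By (16) and (24), $n''T\ln^3b\le u\le CTn\ln b$. Since $\ln(1/n)\le C\ln b$, it follows that $n''\ln(1/n'')\le n/2\le n'$ for small $T$. Also,

$$\int e^{-b\eta}d\nu''\le\frac1N\sum_k\langle a_ka_k^\dagger\rangle\le1.$$

Jensen's inequality then gives $-b\int\eta\,d\nu''\le n''\ln(1/n'')\le n'$. By (25), the first moments of $\nu'$ and $\nu''$ add up to $-u\le0$. Hence $b\int\eta\,d\nu'\le n'$, and a second use of Jensen's inequality gives

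$$\frac1N\sum_{k\in\mathcal K}G(k)=2\int e^{-b\eta/2}d\nu'\ge2e^{-1/2}n'\ge\frac n2 .$$

On the other hand, $K(k)\le1+2\langle a_k^\dagger a_k\rangle$ and $|\mathcal K|/N\lesssim T^D$. From (7) and the Schwarz inequality,

$$m^2\ge\frac{(n/2)^2}{2n+|\mathcal K|/N}\gtrsim T^D. \tag{26}$$

The general inequality (11) now supplies the missing bound $\chi\ge m^2/(2Ts)\gtrsim T^{-1}$. With (21)-(24), this proves (17).

We also determine $\delta$, so that the result can be read with either definition of $\beta$. A uniform product state of density $p$ has energy at most $j_0p^2$ per site and magnetization $2\sqrt{p(1-p)}$. The product over cubes of the states $(|0\rangle+|\varphi\rangle)/\sqrt2$ has, per cube, energy at most $C\ell^{-z}$ and magnetization at least $c\ell^{d/2}$. Hopping between cubes only lowers its energy. Optimizing $p$ and $\ell$, we get for small $h$

$$w(h)\ge c\max\left(h^{4/3},\ h^{2(1+D)/(2+D)}\right). \tag{27}$$

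For $D\le1$, put $T=h^{2/(2+D)}$ in (13) and use (17). This matches the second term of (27) up to logarithms.

For $D>1$ we use the cell method [20]. For a function $f$ on a cube $\Lambda$ of side $\ell$, let $\bar f$ be its mean and put $\mathcal E_\Lambda(f)=\sum_{\{x,y\}\subset\Lambda}j(x-y)|f(x)-f(y)|^2$. The Poincaré inequality

$$\sum_\Lambda|f-\bar f|^2\le C\ell^z\mathcal E_\Lambda(f)$$

is standard for nearest neighbours. In the long-range case it is immediate, since $j\ge c\ell^{-d-z}$ between distinct sites of $\Lambda$.

Apply it to the nested dyadic subcubes containing a point $y$. The means of $f$ over the subcubes of sides $2^i$ and $2^{i+1}$ differ by at most $C2^{i(z-d)/2}\mathcal E_\Lambda(f)^{1/2}$. These differences are summable because $z<d$. So $f(y)=0$ implies $\sum_\Lambda|f|^2\le C\ell^d\mathcal E_\Lambda(f)$.

Now let $f$ be the many-particle wave function, regarded as a function of one coordinate. It vanishes at the positions of the other particles. Hence the energy is at least $c\ell^{-d}$ times the mean number of particles that share a cube with another. At most $N\ell^{-d}$ particles are alone in their cubes, so

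$$H\ge c\ell^{-d}\Big(\sum_xn_x-N\ell^{-d}\Big). \tag{28}$$

In a state of density $p$ the magnetization per site is at most $2\sqrt p$. Therefore $w\le\sup_p(2h\sqrt p-c\ell^{-d}p)+c\ell^{-2d}$. Taking $\ell^{3d}$ of order $h^{-2}$ gives $w\le Ch^{4/3}$, which matches the first term of (27).

We arrive at the second main result.

*For the XY magnet (16), in every dimension $d\ge1$ and for every $0<z\le2$, the exponents exist and are*

$$\alpha=-\frac dz,\qquad \beta=\beta_W=\frac d{2z},\qquad \gamma=\max\Big(1,\frac dz\Big),\qquad \delta=\max\Big(3,1+\frac{2z}d\Big). \tag{29}$$

*With either definition of the order parameter exponent,*

$$\alpha+2\beta+\gamma=\max\Big(1,\frac dz\Big). \tag{30}$$

For nearest-neighbour couplings, (1) holds in $d=1$ and $d=2$ and fails in $d=3$, where the sum is $3/2$. For $d\ge5$ the sum exceeds 2, the largest value allowed by the interpolation formula of [4]. For $d=1$ and $0<z\le1$ the sum is $1/z$, which can be any number not less than 1.

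Formula (11) also bears on hyperscaling. The ratio $V=T\chi/m^2$ is the number of moments of size $m$ that must respond together to produce $\chi$ by Curie's law, and (11) says that $s\ge1/(2V)$. If $\nu$ is defined by $V=T^{-\nu d+o(1)}$, we obtain the Josephson-type [21] inequality $\nu d\ge-\alpha$. By (29) it is an equality for $d\le z$. With this definition of $\nu$, the relation $\nu d=1-\alpha$ proposed in [4] fails there.

We have thus shown that, for the magnets (3), the zero-field Rushbrooke inequality at $T_C=0$ follows from a sharp bound valid at every temperature. Its right-hand side is 1. No larger lower bound and no upper bound on the sum can hold for this class, and the Essam-Fisher equality is a property of particular transitions.

The results can be tested in insulating magnets with a field-induced condensation of magnons [22]. The left side of (7) is determined by the dynamic structure factor, so (11) compares neutron scattering with calorimetry and the order parameter susceptibility. All our statements concern equilibrium and Hamiltonians of the form (3). We make no claim for metals or for frustrated magnets outside this class, and the plaquette model shows that some restriction is necessary.

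REFERENCES

1. Essam J.W., Fisher M.E., J. Chem. Phys., **38**, 802, 1963.
2. Rushbrooke G.S., J. Chem. Phys., **39**, 842, 1963.
3. Baker G.A., Bonner J.C., Phys. Rev. B, **12**, 3741, 1975.
4. Udodov V., arXiv:1404.0585, 2014.
5. Udodov V.N., Fiz. Tverd. Tela, **57**, No. 10, 2015.
6. Kirkpatrick T.R., Belitz D., Phys. Rev. B, **91**, 214407, 2015; arXiv:1503.04175.
7. Jack R.L., Berthier L., Garrahan J.P., Phys. Rev. E, **72**, 016103, 2005.
8. Tóth G., Petz D., Phys. Rev. A, **87**, 032324, 2013.
9. White S.R., Phys. Rev. Lett., **102**, 190601, 2009.
10. Braunstein S.L., Caves C.M., Phys. Rev. Lett., **72**, 3439, 1994.
11. Suzuki M., Fisher M.E., J. Math. Phys., **12**, 235, 1971.
12. Wong B., Bravyi S., Gosset D., Liu Y., arXiv:2602.03605, 2026.
13. Newman C.M., Commun. Math. Phys., **41**, 1, 1975.
14. Bobkov S.G., Götze F., J. Funct. Anal., **163**, 1, 1999.
15. Griffiths R.B., J. Chem. Phys., **43**, 1958, 1965.
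16. Fisher D.S., Hohenberg P.C., Phys. Rev. B, **37**, 4936, 1988.
17. Sachdev S., Senthil T., Shankar R., Phys. Rev. B, **50**, 258, 1994.
18. Ginibre J., in Statistical Mechanics and Quantum Field Theory (Les Houches 1970). Gordon and Breach, New York, 1971.
19. Seiringer R., Ueltschi D., Phys. Rev. B, **80**, 014502, 2009.
20. Lieb E.H., Yngvason J., Phys. Rev. Lett., **80**, 2504, 1998.
21. Josephson B.D., Proc. Phys. Soc., **92**, 269 and 276, 1967.
22. Zapf V., Jaime M., Batista C.D., Rev. Mod. Phys., **86**, 563, 2014.
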